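\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A linear derivation of the six-dimensional Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suzuki wrote the isomonodromy equations of eight Fuchsian systems with six accessory parameters as polynomial Hamiltonian systems.
We derive all eight from one proposition.
The position variables describe flags of eigenspaces, and every other unknown is found from linear equations.
This shows in advance that the Hamiltonians are polynomial, and gives them in a factored form which can be computed by hand.
\end{abstract}

\maketitle

\section{Introduction}

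Higher order analogues of the sixth Painlev\'e equation arise from monodromy preserving deformations of Fuchsian systems
\[
	\frac{d\Psi}{d\lambda}=\sum_{j=1}^{m}\frac{A_j}{\lambda-t_j}\Psi,\qquad
	t_{m-1}=1,\quad t_m=0,\quad A_\infty=-\sum_{j=1}^mA_j .
\]
Those of dimension four were determined by Sakai \cite{Sak}.
In dimension six, Oshima's classification \cite{O} leaves twelve spectral types which admit a deformation.
Four had been studied earlier, and Suzuki \cite{S} treated the eight in the following table.
All residues are diagonalizable.
The table gives their non-zero eigenvalues, with multiplicities in brackets; counted with multiplicity, they add up to zero (the Fuchs relation).
\[\begin{array}{|l|l|l|}\hline
	\text{Spectral type} & A_1;\ \ldots;\ A_m & A_\infty\\\hline
	21,21,21,21,111 & \theta_1;\ \theta_2;\ \theta_3;\ \theta_4 & \rho_1,\rho_2,\rho_3\\
	31,31,22,22,22 & \theta_1;\ \theta_2;\ \theta_3[2];\ \theta_4[2] & \rho_1[2],\rho_2[2]\\
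	21,111,111,111 & \theta_1;\ \theta_{2,1},\theta_{2,2};\ \theta_{3,1},\theta_{3,2} & \rho_1,\rho_2,\rho_3\\
	31,22,211,1111 & \theta_1;\ \theta_2[2];\ \theta_{3,1},\theta_{3,2} & \rho_1,\rho_2,\rho_3,\rho_4\\
	22,22,211,211 & \theta_1[2];\ \theta_2[2];\ \theta_{3,1},\theta_{3,2} & \rho_1,\rho_2,\rho_3[2]\\
	22,22,22,1111 & \theta_1[2];\ \theta_2[2];\ \theta_3[2] & \rho_1,\rho_2,\rho_3,\rho_4\\
	42,33,33,222 & \theta_1[3];\ \theta_2[3];\ \theta_3[2] & \rho_1[2],\rho_2[2],\rho_3[2]\\
	51,33,222,222 & \theta_1[3];\ \theta_2;\ \theta_{3,1}[2],\theta_{3,2}[2] & \rho_1[2],\rho_2[2],\rho_3[2]\\\hline
\end{array}\]
The exponents are generic throughout, as they are implicitly in \cite{S}.
The main result of \cite{S} is that each of these deformation equations takes the form
\begin{equation}\label{Eq:Ham}
	t_i(t_i-1)\frac{\partial q_k}{\partial t_i}=\frac{\partial H_i}{\partial p_k},\quad
	t_i(t_i-1)\frac{\partial p_k}{\partial t_i}=-\frac{\partial H_i}{\partial q_k}\quad
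	(i\le m-2;\ k=1,2,3),
\end{equation}
with explicit polynomials $H_i$ in $(q,p)$.
For $m=3$ we drop the index from $t_1$ and $H_1$.

The derivation in \cite{S} is made separately for each type.
In five cases it passes through a system of order 8, 10 or 14 with nonlinear constraints, which needs a second reduction.
Most of the eliminated variables are not displayed, and in several cases the Hamiltonian is seen to be polynomial only after denominators cancel.

Our aim is a simpler and complete proof.
Instead of normalizing eigenvectors, we normalize only \emph{flags} of eigenspaces.
Once the flags are given, the conditions on the eigenvalues are linear.
They form a square system whose determinant is a polynomial without zeros, hence a constant.
No intermediate Hamiltonian system and no second reduction is needed, and the eight Hamiltonians come from one block matrix.
They are Suzuki's Hamiltonians, up to a few misprints; see Appendix \ref{App}.

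\begin{rem}
Several ingredients are known.
The matrix $G$ below is the coefficient of the Okubo form, which underlies Harnad's duality \cite{H} and the middle convolution \cite{DR}.
That connections form an affine Lagrangian bundle over their flags is familiar from the theory of parabolic bundles; see \cite{AL,LS} for rank two.
Babich \cite{B} used triangular gauges to construct Darboux coordinates for residues with one-dimensional eigenspaces, and his reconstruction of a residue is a special case of \eqref{Eq:Block}.
Block decompositions and trace Hamiltonians are used in \cite{Sak,S}.
For the type $22,22,211,211$ our computation is essentially that of \cite[\S4.5]{S}, and all our coordinates were chosen so as to reproduce the formulas of \cite{S}.
\end{rem}

\begin{rem}
The systems of types $51,33,222,222$ and $31,22,211,1111$ also arise from Drinfeld--Sokolov hierarchies \cite{FS,S2}.
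We do not revisit the particular solutions of \cite[\S5]{S}, which are obtained there by specializing the Hamiltonian systems.
\end{rem}

Section \ref{Sec:List} lists the Hamiltonians.
Section \ref{Sec:Sch} contains the general proposition, and Section \ref{Sec:Der} applies it to the eight types.
Appendix \ref{App} matches the results with the formulas printed in \cite{S}.

\section{List of Hamiltonians}\label{Sec:List}

We put $z_k=q_kp_k$, $E=z_1+z_2$ and $\sigma=(\theta_1+\theta_2)/2$, and identify scalars with scalar matrices.
The other letters introduced in a subsection are used only there and in the corresponding subsection of Section \ref{Sec:Der}.

\subsection{Spectral type $21,21,21,21,111$}

Let $(n_{kl})=v\xi+w\zeta$ and $\gamma_k=\theta_k-n_{kk}$, where
\begin{align*}
	v&={}^t(-q_1/t_1,\,-q_2/t_2,\,1), & \xi&=(t_1p_1,\ t_2p_2,\ E-\rho_2),\\
	w&={}^t(-q_3/t_1,\,1,\,0), & \zeta&=(t_1p_3,\ z_3-\rho_3,\ q_1p_3+q_2(z_3-\rho_3)/t_2).
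\end{align*}
Then, with $t_3=1$,
\begin{equation}\label{H1}
	\frac{H_i}{t_i-1}=\sum_{j\le3,\,j\ne i}\frac{(t_in_{ij}+t_j\gamma_i)(n_{ji}+\gamma_j)}{t_i-t_j}-(\rho_1+\theta_i)\gamma_i+z_i+\delta_{i,1}z_3 .
\end{equation}

\subsection{Spectral type $31,31,22,22,22$}

Let $\Delta=q_1q_2-q_3$ and
\[
	Q=\begin{pmatrix}q_1/t_1&-\Delta/(t_1t_2)\\-1&q_2/t_2\end{pmatrix},\quad
	P=\begin{pmatrix}t_1(p_1+q_2p_3)&\Delta p_3+\sigma-\theta_1\\t_1t_2p_3&t_2(p_2+q_1p_3)\end{pmatrix}.
\]
Then, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{H2}\begin{split}
	H_i&=\frac{t_i-1}{t_i-t_j}(t_iQP-t_jPQ)_{ij}[Q,P]_{ji}+(t_i-1)(1-\rho_1-\theta_i)(z_i+z_3)\\
	&\quad+\bigl\{(\sigma+PQ-t_iQ(PQ-\rho_2))(P-PQ+\theta_3+\rho_2)\bigr\}_{ii}.
\end{split}\end{equation}

\subsection{Spectral type $21,111,111,111$}

Let $\eta=\theta_1+\theta_{2,1}+\theta_{3,1}+\rho_1$ and
\[
	S=E+z_3+\eta,\quad T=S-p_1-p_2,\quad J=(q_1-q_2)p_3+q_2S.
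\]
Then
\begin{equation}\label{H3}\begin{split}
	H&=T\{q_1(z_1+z_3-\theta_{3,2}-\rho_2)+q_2(z_2-\rho_3)\}-\theta_{2,1}(J-E)\\
	&\quad-t(E+\theta_1)(T+q_3p_1-z_3)+(q_3p_1-z_3)J\\
	&\quad+(t-1)\{(\eta-\rho_1+1)E+\rho_2z_1+\rho_3z_2\}\\
	&\quad+(t-1)q_2p_1(q_1p_2-z_2-z_3+q_3S+\rho_3).
\end{split}\end{equation}

\subsection{Spectral type $31,22,211,1111$}

Let $(n_{kl})=v\xi+w\zeta$, where
\begin{align*}
	v&={}^t(-q_2/t,\,1,\,q_1/t), & \xi&=(tp_2,\ E-\rho_3,\ -tp_1),\\
	w&={}^t(-q_3/t,\,0,\,1), & \zeta&=(tp_3,\ q_2p_3-q_1(z_3-\rho_4)/t,\ z_3-\rho_4),
\end{align*}
and let $g_k=n_{k+1,k+1}-\theta_2-\theta_{3,k}-\rho_k$ for $k=1,2$.
Then
\begin{equation}\label{H4}\begin{split}
	H&=\sum_{k=2}^3(tn_{1k}+g_{k-1})(n_{k1}-n_{k2}-n_{k3}+\theta_2)\\
	&\quad+(t-1)\{g_2(g_1-n_{32})-(\rho_1+\theta_1)g_1-(\rho_2+\theta_1)g_2+E+z_3\}.
\end{split}\end{equation}

\subsection{Spectral types $22,22,211,211$ and $22,22,22,1111$}

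Put $r=p_1-p_3-(q_1-q_3)p_2$.
For the two types respectively, let
\[
	X=\begin{pmatrix}\theta_{3,1}&r\\0&\theta_{3,2}\end{pmatrix},\ Z=-\rho_3
	\qquad\text{and}\qquad
	X=\theta_3,\ Z=-\begin{pmatrix}\rho_4&r\\0&\rho_3\end{pmatrix}.
\]
With $\kappa=-\theta_1-\theta_2-\rho_2-\rho_3-X_{22}$, let
\[
	Q=-t\begin{pmatrix}q_1&1\\q_2&q_3\end{pmatrix},\quad
	P=-\frac1t\begin{pmatrix}p_1&p_2\\z_2-\kappa&p_3\end{pmatrix}.
\]
Then
\begin{equation}\label{H5}\begin{split}
	H&=\tr\,(QP(Q-1)+QZ-\theta_1)(P(Q-t)+Z-\theta_2)\\
	&\quad+(t-1)\tr\,([Q,P]+X-Z+\theta_2)QP .
\end{split}\end{equation}

\subsection{Spectral type $42,33,33,222$}

Let $\tau=\theta_1+\theta_2+\rho_2+\rho_3$ and
\begin{gather*}
	Q=\begin{pmatrix}q_2&q_3\\t&0\end{pmatrix},\quad
	P=\begin{pmatrix}p_2&(\sigma+z_3-z_1)/t\\p_3&p_2-(q_2p_3+q_1(z_1-\theta_2))/t\end{pmatrix},\\
	S_2=\begin{pmatrix}1\\q_1\end{pmatrix}\begin{pmatrix}\theta_2-z_1&p_1\end{pmatrix},\quad
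	S_1=\sigma-[Q,P]-S_2 .
\end{gather*}
Then
\begin{equation}\label{H6}\begin{split}
	H&=\tr\,(P(Q-1)-\theta_1-\rho_3)\bigl((P(Q-t)-\tau)Q+t(\theta_1+\rho_2)\bigr)\\
	&\quad+\tr S_1(Q-1)(P(Q-t)-\tau)-\tr S_2(Q-t)(P(Q-1)-\tau)\\
	&\quad+\tr S_1S_2+(t-1)\{z_2+z_3-(\theta_1+\rho_1)\tr PQ\}.
\end{split}\end{equation}

\subsection{Spectral type $51,33,222,222$}

Let
\begin{gather*}
	\alpha_0=1-\rho_1+\rho_3,\quad \alpha_1=-\theta_{3,1},\quad \alpha_3=(\theta_2-\theta_1)/2,\quad \alpha_5=\theta_{3,2}+\rho_2,\\
	\alpha_2=\theta_1+\theta_{3,1}+\rho_2,\quad \alpha_4=\theta_1+\theta_{3,1}+\rho_1+\rho_3,\quad \alpha_6=\theta_1+\theta_{3,2}+\rho_1 .
\end{gather*}
Put $(a_1,a_2,a_3)=(\alpha_1,\alpha_5,\alpha_0)$, $Z_k=z_k+\alpha_{2k}$ and
\[
	L_k=-(t+1)z_k^2+\{(t-1)(a_k+\alpha_3)-2\alpha_{2k}\}z_k .
\]
Then
\begin{equation}\label{H7}\begin{split}
	H&=\sum_{k=1}^3\{q_kZ_k(Z_k+\alpha_3)+tp_k(z_k-\alpha_3)+L_k\}\\
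	&\quad+\sum_{k<l}(Z_k-p_k)(Z_l-p_l)(q_kq_l+t).
\end{split}\end{equation}

\section{Schlesinger system and flags}\label{Sec:Sch}

Fix $i\le m-2$ and write a dot for $\partial/\partial t_i$.
The Schlesinger system reads
\[
	\dot A_j=[\Lambda_j,A_j],\qquad
	\Lambda_j=\frac{A_i}{t_i-t_j}\ \ (j\ne i),\qquad
	\Lambda_i=\sum_{j\neq i}\frac{A_j}{t_i-t_j}.
\]
Factor $A_j=B_jC_j$ through a space $W_j$ of dimension $\operatorname{rank}A_j$.
Let $B$ be the row of the $B_j$ and $C$ the column of the $C_j$, and put
\[
	W=\bigoplus_jW_j,\qquad \Gamma=\prod_jGL(W_j),\qquad G=CB=(C_jB_k)_{j,k}\in\mathfrak{gl}(W).
\]
Since $BC=-A_\infty$ is invertible, $G$ is diagonalizable with eigenvalues $-\rho_k$ and $0$.
The block $G_{jj}$ is diagonalizable and carries the non-zero eigenvalues of $A_j$.
We call a matrix with these spectral data \emph{admissible}.
Conversely, a rank factorization of an admissible $G$ returns the $A_j$.
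Thus conjugacy classes of tuples $(A_j)$ correspond bijectively to $\Gamma$-orbits of admissible matrices.

Along a solution we may take $\dot B_j=\Lambda_jB_j$ and $\dot C_j=-C_j\Lambda_j$.
This means $\dot B=B\Omega$ and $\dot C=-\Omega C$, where the only non-zero blocks of $\Omega$ are $\Omega_{ij}=G_{ij}/(t_i-t_j)$ and $\Omega_{ji}=G_{ji}/(t_i-t_j)$ for $j\ne i$.
Hence
\begin{equation}\label{Eq:G}
	\dot G=[G,\Omega],\quad \dot G_{jj}=0,\quad \tr\Omega\,dG=dK_i,\quad\text{where}\quad
	K_i=\sum_{j\ne i}\frac{\tr G_{ij}G_{ji}}{t_i-t_j}.
\end{equation}
Here and below $d$ is taken at fixed times.

Order the distinct eigenvalues $\mu_1,\mu_2,\ldots$ of a diagonalizable matrix $M$.
The \emph{flag} of $M$ consists of the sums $F_k$ of the first $k$ eigenspaces.
A matrix has these eigenvalues and this flag exactly when $(M-\mu_k)F_k\subset F_{k-1}$ for all $k$, which is a linear condition.
Having ordered the eigenvalues of $G$ and of each $G_{jj}$, we attach to $G$ its \emph{configuration}: one flag in $W$ and one in each $W_j$.

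Let $F(x)$, $x\in\mathbb C^n$, be the configurations obtained from a fixed one by moving the flag in $W$ with $g(x)\in GL(W)$ and the others with $h(x)\in\Gamma$, where $g$ and $h$ are polynomial.
We call $F$ a \emph{slice} if the map
\begin{equation}\label{Eq:Slice}
	\Gamma/\mathbb C^\times\times\mathbb C^n\longrightarrow\{\text{configurations}\},\qquad (u,x)\longmapsto uF(x),
\end{equation}
is injective with dense image.
It is then an open immersion, by Zariski's main theorem.
For an admissible $G$ with configuration $F(x)$, define its \emph{momenta} $y_k$ by
\begin{equation}\label{Eq:Mom}
	\sum_ky_k\,dx_k=\tr G\,(dh\,h^{-1}-dg\,g^{-1}).
\end{equation}

\begin{prop}\label{Prop}
Let $F$ be a slice.
\begin{enumerate}
\item For each $(x,y)\in\mathbb C^{2n}$ there is exactly one admissible $G$ with configuration $F(x)$ and momenta $y$.
It is polynomial in $x$ and affine in $y$.
\item In the coordinates $(x,y)$ the Schlesinger system is
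$\dot x_k=\partial K_i/\partial y_k$, $\dot y_k=-\partial K_i/\partial x_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $(G,g,h)$ by $(h^{-1}Gh,h^{-1}g,1)$ changes neither $y$ nor $K_i$, so let $h=1$.
Let $\mathfrak p\subset\mathfrak{gl}(W)$ stabilize the flag in $W$, and let $\mathfrak q\subset\operatorname{Lie}\Gamma$ stabilize the other flags.
The nilradical $\mathfrak n$ of $\mathfrak p$ is dual to $\mathfrak{gl}(W)/\mathfrak p$ under the trace form.
Put $\Xi_k=(\partial g/\partial x_k)g^{-1}$, so that $y_k=-\tr G\Xi_k$.

(1) The differential of \eqref{Eq:Slice} is invertible.
This says that the $\Xi_k$, together with a basis of $\mathfrak q/\mathbb C$, form a basis of $\mathfrak{gl}(W)/\mathfrak p$.
The matrices with the required eigenvalues and flag in $W$ form a coset of $\mathfrak n$.
The conditions on the blocks $G_{jj}$ prescribe $\tr GD$ for all $D\in\mathfrak q$, and for $D=1$ this is the Fuchs relation.
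The momenta prescribe $\tr G\Xi_k$.
By duality there is exactly one solution.
In the free entries of $g^{-1}Gg$, these conditions are a square linear system with coefficients polynomial in $x$.
Its determinant has no zero on $\mathbb C^n$, so it is constant.

(2) Conjugate a solution by a function with values in $\Gamma$, so that its configuration stays in the slice.
By \eqref{Eq:G} we get $\dot G=[G,\Omega+D]$ and $\dot G_{jj}=[G_{jj},D_{jj}]$ with $D$ block diagonal.
The flags in the $W_j$ are constant, so $D\in\mathfrak q$.
The flag in $W$ is moved both by $-(\Omega+D)$ and by $\Xi=\sum\dot x_k\Xi_k$, so $\Omega+D+\Xi\in\mathfrak p$.

Let $\delta$ be any variation of $(x,y)$ and put $\Xi'=\sum\delta x_k\Xi_k$.
Then $\tr D\,\delta G=0$ and $\delta G-[\Xi',G]\in\mathfrak n$.
Pairing this element of $\mathfrak n$ with $\Omega+D+\Xi$ gives zero, that is,
\[
	\delta K_i=\tr\bigl(\Xi'\dot G-\Xi\,\delta G+G[\Xi,\Xi']\bigr).
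\]
Since $\partial\Xi_l/\partial x_k-\partial\Xi_k/\partial x_l=[\Xi_k,\Xi_l]$, the right-hand side equals $\sum_k(\dot x_k\,\delta y_k-\dot y_k\,\delta x_k)$.
\end{proof}

We shall rescale some pairs by $q_k=x_k\prod_it_i^{e_{ki}}$ and $p_k=y_k\prod_it_i^{-e_{ki}}$.
This gives \eqref{Eq:Ham} with
\begin{equation}\label{Eq:Euler}
	H_i\equiv t_i(t_i-1)K_i+(t_i-1)\sum_ke_{ki}z_k,
\end{equation}
where $\equiv$ ignores terms independent of $(q,p)$.

In all our cases the flag of $G$ has a member of codimension $\dim W_m$.
Generically this member is the kernel of a map $(\beta,1):W\to W_m$, where $\beta=(\beta_1,\ldots,\beta_{m-1})$.
Then
\begin{equation}\label{Eq:Block}
	G=\begin{pmatrix}1&0\\-\beta&1\end{pmatrix}\begin{pmatrix}N&\gamma\\0&Y\end{pmatrix}\begin{pmatrix}1&0\\\beta&1\end{pmatrix}
	=\begin{pmatrix}N+\gamma\beta&\gamma\\Y\beta-\beta(N+\gamma\beta)&Y-\beta\gamma\end{pmatrix}.
\end{equation}
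The flag of $G$ amounts to $\beta$ and the flags of $N$ and $Y$; the eigenvalues of $N$ precede those of $Y$.
With $X=G_{mm}$, the linear equations of Proposition \ref{Prop} become
\begin{equation}\label{Eq:Lin}
	N_{jj}+\gamma_j\beta_j=G_{jj}\quad(j<m),\qquad Y=X+\beta\gamma .
\end{equation}

A matrix $M$ with last eigenvalue $c$ can be written as $c+UV$, where the leading columns of $U$ span the proper members of its flag.
Put $\langle M\rangle=\tr V\,dU$.
If $f$ is a polynomial frame which begins with $U$, then $\det f$ is constant and $\tr M\,df\,f^{-1}=\langle M\rangle$.
Below, $U$ is always completed to such a frame by coordinate vectors, and the flags in $W_1,\ldots,W_{m-1}$ are constant.
So \eqref{Eq:Mom} becomes
\begin{equation}\label{Eq:Liou}
	\sum_kp_k\,dq_k=\tr\gamma\,d\beta+\langle X\rangle-\langle N\rangle-\langle Y\rangle .
\end{equation}
Finally, $G_{ii}$ is scalar for $i\le m-2$, and inserting \eqref{Eq:Block} in $K_i$ gives
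\begin{equation}\label{Eq:K}
	t_iK_i=\sum_{j\ne i,m}\frac{\tr\,(t_iN_{ij}+t_j\gamma_i\beta_j)(N_{ji}+\gamma_j\beta_i)}{t_i-t_j}+\tr\gamma_i(Y-G_{ii})\beta_i .
\end{equation}

\section{Derivation of the Painlev\'e systems}\label{Sec:Der}

For each type we order the eigenvalues and choose bases adapted to a generic configuration.
The rule fixes the bases up to a common scalar, and it applies to every member of the resulting three-parameter family.
That family is therefore a slice.
We then read off the unknowns from \eqref{Eq:Lin} and \eqref{Eq:Liou}, and insert them in \eqref{Eq:K} and \eqref{Eq:Euler}.
Equations that we do not need hold automatically, by Proposition \ref{Prop}(1).
We write $e_k$ for the coordinate vectors.

\subsection{Spectral type $21,21,21,21,111$}

Give $N$ the eigenvalues $-\rho_2,-\rho_3,0$, so that $Y=-\rho_1$.
The condition $\beta=(1,1,1)$ fixes the bases.
A generic flag of $N$ is spanned by $v,w$, with $x=(q_1/t_1,q_2/t_2,q_3/t_1)$.
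Thus $N=v\xi+w\zeta$ with
\[
	\xi v=-\rho_2,\quad \zeta v=0,\quad \zeta w=-\rho_3,\quad \sum p_k\,dq_k=-\xi\,dv-\zeta\,dw .
\]
These equations give the listed $\xi$ and $\zeta$.
Also $\gamma_k=\theta_k-n_{kk}$ by \eqref{Eq:Lin}, and we obtain \eqref{H1}.

\subsection{Spectral type $31,31,22,22,22$}

Give $N$ the eigenvalues $-\rho_2,0$, so that $Y=-\rho_1$.
Identify $W_1\oplus W_2$, $W_3$ and $W_4$ with $\mathbb C^2$ so that $\beta=(I_2,I_2)$.
The diagonal torus still acts.
The flag of $N$ is a generic plane, so
\[
	N=\begin{pmatrix}-Q\\1\end{pmatrix}\begin{pmatrix}P&PQ-\rho_2\end{pmatrix}.
\]
Use the torus to make $Q_{21}=-1$, and take
\[
	x=(Q_{11},Q_{22},\det Q)=(q_1/t_1,\ q_2/t_2,\ q_3/(t_1t_2)).
\]
The equation $\sum p_k\,dq_k=\tr P\,dQ$ gives all entries of $P$ except $P_{12}$.
By \eqref{Eq:Lin}, $\gamma_3=\theta_3+\rho_2-PQ$, and $\gamma_1,\gamma_2$ are the rows of $\sigma+PQ$.
The condition $G_{11}=\theta_1$ reads $\sigma-[Q,P]_{11}=\theta_1$, which gives $P_{12}$.
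Since $(PQ)_{ii}\equiv z_i+z_3$, we obtain \eqref{H2}.

\subsection{Spectral type $21,111,111,111$}

First replace $(A_1,A_2,A_3)$ by
\[
	(-{}^tA_1,\ \theta_{2,1}-{}^tA_2,\ \theta_{3,1}-{}^tA_3),
\]
which preserves the Schlesinger system.
Now $G_{11}=-\theta_1$, and the non-zero eigenvalues of $G$ are $\rho_k'=\rho_k+\theta_{2,1}+\theta_{3,1}$.
Give $N$ the eigenvalues $\rho_1',0$.
Make $\beta_2=I_2$, and place the lines of $Y,X,G_{22}$ at $e_1,e_2,e_1+e_2$:
\[
	Y=\begin{pmatrix}\rho_2'&Y_{12}\\0&\rho_3'\end{pmatrix},\quad
	X=\begin{pmatrix}\theta_{3,1}-\theta_{3,2}&0\\X_{21}&\theta_{3,1}\end{pmatrix},\quad
	G_{22}=\theta_{2,1}+\begin{pmatrix}k_1&k_2\\k_1&k_2\end{pmatrix}.
\]
Scale $W_1$ so that $N=v\xi$ with $v={}^t(1,1-q_3,1)$.
Write $\beta_1=-{}^t(q_1,q_2)/t$, so that $x=(q_1/t,q_2/t,q_3)$.

From \eqref{Eq:Liou}, $G_{11}=-\theta_1$ and $\xi v=\rho_1'$ we get
\[
	\gamma_1=-t(p_1,p_2),\qquad \xi=(-\theta_1-E,\ p_3,\ S-p_3).
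\]
From $Y=X+\beta_1\gamma_1+G_{22}-N_{22}$ we get
\begin{gather*}
	k_1=\theta_{3,2}+\rho_2-z_1-z_3+p_3,\qquad k_2=\rho_3-z_2+S-p_3,\\
	Y_{12}=q_1p_2-z_2-z_3+q_3S+\rho_3 .
\end{gather*}
The two factors in \eqref{Eq:K} are therefore
\begin{align*}
	tN_{12}+\gamma_1&=t(p_3-p_1,\ S-p_3-p_2),\\
	t(N_{21}+\gamma_2\beta_1)&=(J-tE-t\theta_1)\binom{1-q_3}{1}-(k_1q_1+k_2q_2)\binom11-\theta_{2,1}\binom{q_1}{q_2},
\end{align*}
and we obtain \eqref{H3}.

\subsection{Spectral type $31,22,211,1111$}

Give $N$ the eigenvalues $-\rho_3,-\rho_4,0$.
Make $\beta_2=I_2$ and $\beta_1=e_1+e_2$, and place the lines of $X,Y$ at $e_1,e_2$.
Thus $X$ is upper triangular with diagonal $(\theta_{3,1},\theta_{3,2})$, and $Y$ is lower triangular with diagonal $(-\rho_1,-\rho_2)$.
A generic flag of $N$ is spanned by $v,w$, with $x_k=q_k/t$.
As in Section 4.1, the equations $\xi v=-\rho_3$, $\zeta v=0$, $\zeta w=-\rho_4$ and \eqref{Eq:Liou} give the listed $N=v\xi+w\zeta$.
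Now $\gamma_2=\theta_2-N_{22}$, and $Y=X+\beta_1\gamma_1+\gamma_2$ gives $\gamma_1=(g_1,g_2)$ and $Y_{21}=g_1-n_{32}$.
We obtain \eqref{H4}.

\subsection{Spectral types $22,22,211,211$ and $22,22,22,1111$}

Give $N$ the eigenvalues $-\rho_3,0$ for the first type, and $-\rho_4,-\rho_3,0$ for the second.
Make $\beta=(I_2,I_2)$.
The image of $N$ is a generic plane, so
\[
	N=\begin{pmatrix}-Q/t\\1\end{pmatrix}\begin{pmatrix}tP&Z+PQ\end{pmatrix},
\]
where $Z$ represents $N$ on its image.
Exactly one of $X,Z$ is not scalar.
Place its line at $e_1$, and the line of $Y$, with eigenvalue $-\rho_2$, at $e_2$.
The remaining torus brings $Q$ to the listed form, with $x_k=q_k$.

The equation $\sum p_k\,dq_k=\tr P\,dQ$ gives the listed $P$, with $\kappa$ still unknown.
By \eqref{Eq:Lin},
\[
	\gamma_1=\theta_1+QP,\quad \gamma_2=\theta_2-Z-PQ,\quad Y=X-Z+\theta_1+\theta_2+[Q,P].
\]
The second columns of $[Q,P]$ and $Y$ are ${}^t(-r,\kappa)$ and ${}^t(0,-\rho_2)$.
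This determines $\kappa$ and gives $X_{12}-Z_{12}=r$.
We obtain \eqref{H5}.

\subsection{Spectral type $42,33,33,222$}

Give $N$ the eigenvalues $-\rho_3,0,-\rho_2$, so that $Y=-\rho_1$.
Let $F_1\subset F_2$ be the flag of $N$.
Generically, for $j=1,2$, the plane $F_1$ projects onto a plane in $W_j$, and $F_2\cap W_j$ is a complementary line.
So we may take $W_j=\mathbb C^2\oplus\mathbb C$, $F_1=\{(u,0,u,0)\}$ and $F_2=\{(u,*,u,*)\}$.
Choose the basis of $W_3$ so that
\[
	\beta_1=(-Q/t,\ a_1),\qquad \beta_2=(I_2,\ a_2).
\]
We can still change the basis of $\mathbb C^2$ and rescale $a_1,a_2$.
In the basis $a_1$, $(Q-\tr Q)a_1/t$, the matrix $Q$ has the listed form.
Scale $a_2$ to ${}^t(1,q_1)$; then $x=(q_1,q_2/t,q_3/t)$.

The general $N$ with this flag, and the general $\gamma$, are
\[
	N=\begin{pmatrix}-\rho_3-M&\phi_1&M&\phi_2\\-\psi_1&0&\psi_1&0\\\rho_2-\rho_3-M&\phi_1&M-\rho_2&\phi_2\\-\psi_2&0&\psi_2&0\end{pmatrix},\qquad
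	\gamma=\begin{pmatrix}-tP\\b_1\\D\\b_2\end{pmatrix}.
\]
Block by block, \eqref{Eq:Lin} says that
\begin{gather*}
	M=PQ-\theta_1-\rho_3,\quad \phi_1=tPa_1,\quad \psi_1=-b_1Q/t,\quad b_1a_1=\theta_1,\\
	D=\tau-PQ,\quad \phi_2=-Da_2,\quad \psi_2=-b_2,\quad b_2a_2=\theta_2,
\end{gather*}
and that $[Q,P]+S_1+S_2=\sigma$, where $S_j=a_jb_j$.
The equation $\sum p_k\,dq_k=\tr P\,dQ+b_2\,da_2$ gives the first column of $P$ and, with $b_2a_2=\theta_2$, the row $b_2$.
Since $a_1=e_1$, the second row of $S_1$ vanishes, and this gives the second column of $P$.
The two factors in \eqref{Eq:K} are
\[
	\begin{pmatrix}t(M-P)&-t(D+P)a_2\\b_1(1-Q)&b_1a_2\end{pmatrix},\quad
	\begin{pmatrix}\theta_1+\rho_2-(D+tP)Q/t&(D+tP)a_1\\b_2(1-Q/t)&b_2a_1\end{pmatrix},
\]
and we obtain \eqref{H6}.

\subsection{Spectral type $51,33,222,222$}

Here $W_1\oplus W_2=\mathbb C^3\oplus\mathbb Ce_4$, and we make $\beta=I_4$.
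Put $(M_1,M_2,M_3)=(Y,N,-X)$.
Give $M_k$ the eigenvalues $c_k+\nu_k,\ c_k$, where
\[
	(c_k+\nu_k)_k=(-\rho_2,-\rho_3,-\theta_{3,2}),\qquad (c_k)_k=(-\rho_1,0,-\theta_{3,1}).
\]
The three flags are planes.
Generically they meet $\mathbb C^3$ in independent lines, which we take as axes.
After scaling the axes, the $k$-th plane is spanned by $e_k$ and $u_k=e_4+x_{k+1}e_{k+1}+e_{k-1}$, where $k\pm1$ is read cyclically in $\{1,2,3\}$.
We put $x=(q_1,q_2,q_3/t)$.
Thus
\[
	M_k=c_k+e_kr_k+u_ks_k,\qquad r_ke_k=s_ku_k=\nu_k,\qquad r_ku_k=s_ke_k=0,
\]
with row vectors $r_k,s_k$.
By \eqref{Eq:Liou}, $s_ke_{k+1}=-y_{k+1}$.
By \eqref{Eq:Lin}, $\gamma=M_1+M_3$, and the upper left $3\times3$ block of $M_1+M_2+M_3$ is $\theta_1$.
The $k$-th row of $\sum_l(M_l-c_l)$ is $r_k+x_ks_{k-1}+s_{k+1}$, so
\[
	s_{k+1}e_k=Z_k,\qquad r_ke_{k+1}=-x_kZ_{k+1},\qquad r_ke_{k-1}=y_{k-1}.
\]
The values of $r_k$ and $s_k$ on $u_k$ then give
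\[
	r_ke_4=x_kx_{k+1}Z_{k+1}-y_{k-1},\qquad w_k:=s_ke_4=\alpha_3+Z_{k+1}-z_{k-1}.
\]

As $W_2$ is a line, it is quicker to compute $K$ from the blocks $G_{2j}G_{j2}$ than from \eqref{Eq:K}.
Both $\tr G^2$ and $\sum w_k$ are constant.
With $m_{kl}=s_k(M_l-c_l)e_4$, it follows that
\begin{align*}
	t(t-1)K&\equiv G_{21}G_{12}-(t-1)G_{23}G_{32}\\
	&\equiv\{(M_1+M_2+M_3)^2+(t-1)(M_1+M_3)(M_2+M_3)\}_{44}\\
	&\equiv t(m_{12}+m_{13}+m_{32})+m_{21}+m_{31}+m_{23}\\
	&\qquad+\sum_k\nu_kw_k+(t-1)(\rho_1w_1-\theta_{3,2}w_3).
\end{align*}
From $m_{kl}=(s_ke_l)(r_le_4)+(s_ku_l)w_l$ we find
\begin{align*}
	m_{k+1,k-1}&=w_{k-1}w_{k+1}+x_kZ_k(Z_k+\alpha_3-z_{k-1}-z_{k+1})+y_{k-1}y_{k+1},\\
	m_{k-1,k+1}&=w_{k-1}w_{k+1}+y_k(z_k-\alpha_3-Z_{k-1}-Z_{k+1})+x_{k-1}x_{k+1}Z_{k-1}Z_{k+1}.
\end{align*}
The terms containing $w$, together with $(t-1)z_3$ from \eqref{Eq:Euler}, are quadratic in the $z_k$:
\begin{multline*}
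	(t+1)\sum_{k<l}w_kw_l+\sum_k\nu_kw_k+(t-1)(\rho_1w_1-\theta_{3,2}w_3+z_3)\\
	\equiv\sum_{k<l}(z_kz_l+tZ_kZ_l)+\sum_kL_k .
\end{multline*}
Adding the other terms, with $x_3=q_3/t$ and $y_3=tp_3$, we obtain \eqref{H7}.

\medskip
Together with Proposition \ref{Prop}, these computations prove the following.

\begin{thm}
Take any of the eight spectral types, with generic exponents.
The rational functions $q_k,p_k$ $(k=1,2,3)$ identify a Zariski open set of conjugacy classes of tuples $(A_j)$ with the whole of $\mathbb C^6$.
In these coordinates the Schlesinger system is the system \eqref{Eq:Ham}, with the polynomial Hamiltonians of Section \ref{Sec:List}.
\end{thm}

\appendix

\section{Comparison with Suzuki's Hamiltonians}\label{App}

We compare with Section 2 of the arXiv version of \cite{S}, ignoring terms independent of $(q,p)$.
The variables $q_k,p_k$ are the same, so each comparison consists of multiplying out the formula of Section \ref{Sec:List}.

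Formulas \eqref{H2}, \eqref{H3} and \eqref{H6} give the Hamiltonians printed there.
For \eqref{H6} it helps to split off from $P$ the matrix $p_2+p_3(Q-q_2)/t$, which commutes with $Q$; the rest of $P$ does not involve $p_2,p_3$.

Formula \eqref{H1} gives the printed $H_1$.
It gives the printed $H_2$ after the signs of the three terms
\[
	(\alpha_0+\alpha_5+1)q_3p_3,\quad q_2q_3p_3(E+\alpha_0+\alpha_5+1),\quad t_2q_1p_3(E+\alpha_0+\alpha_5+1)
\]
are corrected.

Formula \eqref{H4} gives the printed Hamiltonian after two corrections.
In the bracket multiplying $tq_2p_3$, the term $q_2p_2$ should be $q_2p_1$.
In the definitions of $\alpha_0,\ldots,\alpha_5,\eta$, every $\theta$ and $\rho$ should have the opposite sign.

For \eqref{H5} use the identity
\[
	\tr\{QP(Q-1)P(Q-t)+(t-1)[Q,P]QP\}=\tr Q(Q-1)P(Q-t)P .
\]
The printed Hamiltonians follow on putting $X=\theta_{3,1}+R$ for the first type, and $Z=-\rho_3-R$, with $R^2=(\rho_4-\rho_3)R$, for the second.
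In the printed $Q$ of the second type, $q_1$ and $q_3$ should be interchanged.

Finally, \eqref{H7} is exactly the printed polynomial in $q,p,\alpha_0,\ldots,\alpha_6$, but \cite{S} expresses the $\alpha_j$ differently through the exponents.
The two versions are equivalent.
By \cite[Theorem 1.1]{FS}, for each $i$ a birational canonical transformation carries this system to the one in which $\alpha_i$ is added to its neighbours and then negated.
Here neighbours are taken in the $E_6^{(1)}$ diagram with edges $12,23,34,45,36,60$.
Performing these steps for $i=2,3,4,5,4,3,6$ in turn takes our parameters to those of \cite{S}.

\end{document}
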